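\documentclass{amsart}

\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of wave breaking]
{A short proof of wave breaking \\ for fractional dispersion of order below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the wave breaking theorem of Hur and Tao from a linear differential inequality,
without a bootstrap argument. The sole condition on the initial datum
is that the square of its minimum slope dominate its $H^3$ norm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the breaking of real-valued solutions $u=u(x,t)$, $x\in\mathbb{R}$, $t\geq0$, of
\begin{equation}\label{E:main}
\partial_tu+\mathcal{H}\Lambda^\alpha u+u\partial_xu=0,\qquad u(x,0)=\phi(x).
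\end{equation}
The dispersive term is built from the Hilbert transform $\mathcal{H}$ and $\Lambda=\sqrt{-\partial_x^2}$, so that
\[
\widehat{\mathcal{H}\Lambda^\alpha f}(\xi)=-i\,\mathrm{sgn}(\xi)|\xi|^\alpha\widehat{f}(\xi).
\]
The values $\alpha=3$ and $\alpha=2$ give the Korteweg-de Vries and Benjamin-Ono equations,
whose smooth solutions are global. When the dispersion is much weaker one expects,
following Whitham \cite{Whitham}, that steep waves {\em break}:
the slope tends to $-\infty$ in finite time while the amplitude stays bounded.

\medskip

For dispersion given by a bounded kernel, Seliger \cite{Seliger} argued for breaking
by following the extreme slopes, and Constantin and Escher \cite{CE98} made his argument rigorous.
For \eqref{E:main} with $0<\alpha<1$, singularities in a H\"older norm were found in \cite{CCG,Hur12}.
Hur and Tao \cite{HT}, building on the work of Naumkin and Shishmar\"ev \cite{NS94},
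proved wave breaking for $0<\alpha<1/2$ by estimating the derivatives of all orders along characteristics.
Hur \cite{Hur17} carried that method to $\alpha<2/3$. By modulation theory,
Oh and Pasqualotto \cite{OP} constructed breaking solutions for every $\alpha\in[0,1)$.

Simpler proofs, valid for $\alpha<3/5$, are due to Saut and Wang \cite{SW},
who replaced the infinitely many estimates by an energy identity for $\partial_x^3u$,
and to Botelho, Nguyen and Roy \cite{BNR}, whose proof is the most direct that we know of.
For $\alpha>0$, both bound $\mathcal{H}\Lambda^\alpha\partial_xu$ with the help of $\|\partial_xu\|_{L^\infty}$.
One must then control the positive slopes, which in turn requires a bound on the dispersive term,
and the circle is closed by nested continuity arguments.

\medskip

Our observation is that this circle can be avoided in the whole range treated by Hur and Tao.

\begin{theorem}[Breaking below order one half]\label{thm:main}
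Let $\epsilon>0$ and $0<\alpha\leq\frac12-2\epsilon$. If $\phi\in H^\infty(\mathbb{R})$ and
\begin{equation}\label{A:steep}
\|\phi\|_{H^3}<\epsilon\,\big(\inf_{x\in\mathbb{R}}\phi'(x)\big)^2,
\end{equation}
then the maximal existence time $T$ of the solution of \eqref{E:main} is finite,
and the solution breaks at $T$. More precisely, for all $t\in[0,T)$,
\begin{equation}\label{E:amplitude}
\|u(t)\|_{L^\infty}<\|\phi\|_{L^\infty}+\big|\inf_{x\in\mathbb{R}}\phi'(x)\big|
\end{equation}
and
\begin{equation}\label{E:rate}
\frac{1}{(1+\epsilon)(T-t)}<-\inf_{x\in\mathbb{R}}\partial_xu(x,t)<\frac{1}{(1-\epsilon)(T-t)}.
\end{equation}
\end{theorem}

This contains the main theorem of Hur and Tao \cite[Theorem~1.1]{HT}.
There $\epsilon>0$ is sufficiently small, and two of the hypotheses read
\begin{equation}\label{A:HT}
0<\alpha<\frac{(1-\epsilon)^2}{3(1+\epsilon)^3-(1-\epsilon)^2},\qquad
\|\phi\|_{H^3}+\frac2\alpha\Big(3C_1+\frac{C_2}{1-\alpha}\Big)<\epsilon^2(\inf\phi')^2,
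\end{equation}
with positive constants $C_1$, $C_2$. The conclusion is wave breaking at a time $T$ such that
\begin{equation}\label{E:HT}
\frac{1}{1+\epsilon}<T\,|\inf\phi'|<\frac{1}{(1-\epsilon)^2}.
\end{equation}
Let $\epsilon\leq1/10$. Since $(1+\epsilon)^3/(1-\epsilon)^2\geq(1+\epsilon)^5\geq1+5\epsilon$,
the first condition in \eqref{A:HT} gives $\alpha<1/(2+15\epsilon)\leq\frac12-2\epsilon$.
The second gives \eqref{A:steep}, with a factor of $\epsilon$ to spare.\footnote{
The spare factor makes the normalization of the dispersion immaterial.
The computations in \cite{HT} use a singular integral equal to $c\mathcal{H}\Lambda^\alpha$, where
$|c|=2\int_0^\infty y^{-1-\alpha}\sin y\,dy\leq 2\pi^{1-\alpha}/(1-\alpha)<8$.
For that operator our proof is the same once $K$ and $J$ below,
and the left side of \eqref{A:steep}, are multiplied by $|c|$.}
So Theorem~\ref{thm:main} applies, and \eqref{E:rate} at $t=0$ implies \eqref{E:HT}.
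The other six hypotheses of \cite[Theorem~1.1]{HT}, Gevrey regularity among them, are not needed.

\medskip

The proof follows two quantities: $M=-\inf_x\partial_xu$, and a weighted geometric mean $K$ of
$\|\partial_xu\|_{L^2}$ and $\|\partial_x^3u\|_{L^2}$ which dominates $\mathcal{H}\Lambda^\alpha\partial_xu$.
Every nonzero smooth solution, steep or not, satisfies
\[
|M'-M^2|\leq K\qquad\text{and}\qquad K'\leq\Big(\frac54+\frac{3\alpha}{2}\Big)MK.
\]
The coefficient is less than $2$ exactly when $\alpha<1/2$,
and $\epsilon M^2-K$ then obeys a linear differential inequality which keeps it positive.

The ingredients are known. We differentiate $M$ as in \cite{CE98}.
The energy identities appear in \cite{SW,BNR}, and the idea of comparing $M$ directly
with a power of an energy is in \cite{BNR}. For the Burgers-Hilbert equation, $\alpha=0$,
the dispersive term was bounded by the $L^2$ norms of the first and second derivatives in \cite{SW},
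and the product of these norms enters a related criterion in \cite{FN}.
What we add is the pairing of the first derivative with the third, and the resulting linear inequality.
With them there is no need to estimate a singular integral, to control the positive slopes,
or to run a continuity argument.

\medskip

The argument stops short of $\alpha=1/2$, so it does not recover the larger ranges in \cite{Hur17,OP,SW,BNR}.
Nor do we treat the variant \cite[Theorem~1.2]{HT}, in which $\alpha<1/3$
and steepness is measured against the $H^2$ norm.
One may ask whether a similar pair of inequalities is available up to $\alpha=2/3$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

As in \cite{HT,SW,BNR}, we start from the classical local theory (see \cite{Kato,Saut}):
for $\phi\in H^\infty(\mathbb{R})$, problem \eqref{E:main} has a unique maximal solution
$u\in C^\infty([0,T);H^\infty(\mathbb{R}))$, and if $T<\infty$ then $\|u(t)\|_{H^3}$ is unbounded on $[0,T)$.
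Nothing else about \eqref{E:main} will be quoted.

Write $L=\mathcal{H}\Lambda^\alpha$ and $\|\cdot\|=\|\cdot\|_{L^2}$, and let
\begin{equation}\label{def:theta}
\theta=\frac{1+2\alpha}{4},\qquad\text{so that}\qquad 0<\theta\leq\frac12-\epsilon.
\end{equation}
Define
\[
M(t)=-\inf_{x\in\mathbb{R}}\partial_xu(x,t)\qquad\text{and}\qquad
K(t)=\|\partial_xu(t)\|^{1-\theta}\|\partial_x^3u(t)\|^{\theta}.
\]
Because $L$ is skew-adjoint, $\|u(t)\|=\|\phi\|$, and this is nonzero by \eqref{A:steep}.
A nonzero function in $H^\infty(\mathbb{R})$ is neither monotone nor a polynomial,
so $M$ and $K$ are positive. Our aim is the inequality $K<\epsilon M^2$ on $[0,T)$.

\begin{lemma}\label{lem:L}
If $f\in H^2(\mathbb{R})$, then $\|Lf\|_{L^\infty}\leq\|f\|^{1-\theta}\|f''\|^\theta$.
\end{lemma}

\begin{proof}
Let $f\neq0$ and $\lambda=(\|f''\|/\|f\|)^{1/2}$.
Fourier inversion, the Cauchy-Schwarz inequality and Plancherel's theorem give
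\[
\|Lf\|_{L^\infty}^2\leq\frac{\|f\|^2+\lambda^{-4}\|f''\|^2}{2\pi}
\int_{\mathbb{R}}\frac{|\xi|^{2\alpha}\,d\xi}{1+(\xi/\lambda)^4}
=\frac{\lambda^{4\theta}\|f\|^2}{\pi}\int_{\mathbb{R}}\frac{|\eta|^{2\alpha}\,d\eta}{1+\eta^4}.
\]
The last integrand is at most $\min(1,|\eta|^{-3})$, whose integral is $3<\pi$.
\end{proof}

\begin{lemma}\label{lem:M}
$M$ is locally Lipschitz on $[0,T)$, and $|M'-M^2|\leq K$ almost everywhere.
\end{lemma}

\begin{proof}
The first assertion follows from $|M(t)-M(s)|\leq\|\partial_xu(t)-\partial_xu(s)\|_{L^\infty}$.
Let $M$ be differentiable at $t\in(0,T)$. Since $\partial_xu(\cdot,t)$ vanishes at infinity,
it attains its negative infimum at a point $x_*$, and $\partial_x^2u(x_*,t)=0$.
The function $s\mapsto M(s)+\partial_xu(x_*,s)$ is nonnegative and vanishes at $s=t$,
so its derivative vanishes there. By \eqref{E:main},
\[
M'(t)=-\partial_t\partial_xu(x_*,t)=M^2(t)+L\partial_xu(x_*,t).
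\]
Now apply Lemma~\ref{lem:L} to $f=\partial_xu$.
\end{proof}

\begin{lemma}\label{lem:energy}
On $[0,T)$,
\[
\frac{d}{dt}\|\partial_xu\|\leq\frac12M\|\partial_xu\|\qquad\text{and}\qquad
\frac{d}{dt}\|\partial_x^3u\|\leq\frac72M\|\partial_x^3u\|.
\]
\end{lemma}

\begin{proof}
Let $u_n=\partial_x^nu$. The operator $L$ commutes with $\partial_x$, and $\int u_nLu_n\,dx=0$.
Hence \eqref{E:main} and integration by parts give
\begin{align*}
\frac{d}{dt}\|u_1\|^2&=-2\int_{\mathbb{R}}u_1(uu_2+u_1^2)\,dx=-\int_{\mathbb{R}}u_1^3\,dx\leq M\|u_1\|^2,\\
\frac{d}{dt}\|u_3\|^2&=-2\int_{\mathbb{R}}u_3(uu_4+4u_1u_3+3u_2^2)\,dx
=-7\int_{\mathbb{R}}u_1u_3^2\,dx\leq7M\|u_3\|^2.
\end{align*}
In the second line, $3u_2^2u_3=\partial_x(u_2^3)$ integrates to zero.
\end{proof}

By Lemma~\ref{lem:energy} and \eqref{def:theta},
\[
K'\leq\Big(\frac12+3\theta\Big)MK\leq(2-2\epsilon)MK.
\]
Together with Lemma~\ref{lem:M}, this yields, almost everywhere,
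\begin{equation}\label{E:linear}
(\epsilon M^2-K)'\geq2\epsilon M(M^2-K)-(2-2\epsilon)MK=2M(\epsilon M^2-K).
\end{equation}
Thus the locally Lipschitz function $(\epsilon M^2-K)\exp(-2\int_0^tM\,ds)$ is nondecreasing.
It is positive at $t=0$, because $K(0)\leq\|\phi\|_{H^3}<\epsilon M^2(0)$.
Therefore $K<\epsilon M^2$ on $[0,T)$, and Lemma~\ref{lem:M} gives
\begin{equation}\label{E:riccati}
1-\epsilon<-\Big(\frac1M\Big)'<1+\epsilon\qquad\text{almost everywhere in $(0,T)$}.
\end{equation}

Since $1/M$ is positive, \eqref{E:riccati} forces $T<\infty$. It also shows that $M$ is increasing.
If $M$ were bounded, Lemma~\ref{lem:energy} and the conservation of $\|u\|$
would bound $\|u\|_{H^3}$ on $[0,T)$, contrary to the maximality of $T$.
Hence $1/M(t)\to0$ as $t\to T-$, and integrating \eqref{E:riccati} from $t$ to $T$ proves \eqref{E:rate}.

\medskip

It remains to bound the amplitude.
By Lemma~\ref{lem:L} and the inequality $\|\partial_x^2u\|^2\leq\|\partial_xu\|\|\partial_x^3u\|$,
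\[
\|Lu\|_{L^\infty}\leq J:=\|\phi\|^{1-\theta}\big(\|\partial_xu\|\|\partial_x^3u\|\big)^{\theta/2}.
\]
Lemma~\ref{lem:energy} and \eqref{def:theta} give $J'\leq2\theta MJ\leq(1-2\epsilon)MJ$.
So, by \eqref{E:riccati},
\[
\Big(\frac JM\Big)'\leq(1-2\epsilon)J-(1-\epsilon)J=-\epsilon J
\]
almost everywhere. As $J(0)\leq\|\phi\|_{H^3}<\epsilon M^2(0)$, we obtain
\[
\int_0^T\|Lu(t)\|_{L^\infty}\,dt\leq\frac{J(0)}{\epsilon M(0)}<M(0).
\]
For $t<T$, the solution is smooth and bounded on $\mathbb{R}\times[0,t]$,
so every point $(x,t)$ is reached from time zero by a characteristic $X'(s)=u(X(s),s)$.
Along it, $\frac{d}{ds}u(X(s),s)=-Lu(X(s),s)$.
Integrating gives \eqref{E:amplitude}, and the theorem is proved. \qed

\end{document}
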